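# Alternating PCFR⁺ can fail to converge: a sharp threshold for prediction in regret matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictive regret matching⁺ with alternating updates, and its extensive-form version PCFR⁺, are leading practical solvers for zero-sum games. Whether they always converge has been open, even for averaged strategies in matrix games. We show that they do not. On an open set of matrix games, from the standard initialization, every convex combination of the iterates has duality gap at least a fixed positive constant. We also determine how much prediction is safe. If the prediction is scaled by $\lambda\ge0$, the averages converge in every game exactly when $\lambda\le 1/2$.

## 1. The problem and the results

In a matrix game the row player maximizes $x^\top Ay$ and the column player minimizes it. The duality gap is $\mathrm{Gap}(x,y)=\max_a(Ay)_a-\min_b(A^\top x)_b$.

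Fix $\lambda\ge0$ and write $\Lambda=1+\lambda$. The learner $\lambda$-PRM⁺ holds a regret vector $q$, initially zero, and a strategy $z$, initially uniform. On observing a utility vector $u$, it computes

$$g=u-\langle u,z\rangle\mathbf 1,\qquad q'=[q+g]_+,\qquad p'=[q'+\lambda g]_+=[q+\Lambda g]_+,\qquad z'=\frac{p'}{\|p'\|_1}. \tag{1}$$

If $p'=0$, then $z'$ is uniform. In *alternating self-play* the players update in turn, each against the opponent's current strategy. We let the row player update first. For the other order, replace $A$ by $-A^\top$.

The case $\lambda=0$ is the learner in CFR⁺ [1], and $\lambda=1$ is PRM⁺, the learner in PCFR⁺ [2]. Meng et al. [3] introduced the intermediate values. On a matrix game, PCFR⁺ is PRM⁺.

### Previous results

- Under alternation, low regret does not by itself imply convergence [4]. Burch, Moravčík and Schmid [5] proved the rate $O(T^{-1/2})$ for $\lambda=0$.
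- For $\lambda=1/2$, Nguyen, Anagnostides, Zhang and Sandholm [6] proved an $O(1/T)$ average rate and last-iterate convergence in matrix games. They also showed that their sufficient condition fails for every other $\lambda$.
- A modified learner whose regret norm never decreases [7] converges under alternation [6, 8], with explicit local linear rates [9].
- For $\lambda=1$, convergence is stated as open by Cai et al. [10], by Chakrabarti, Grand-Clément and Kroer [11], and in November 2026 by Nguyen et al. [6]. The last paper notes that no guarantee is known for the average, best or last iterate, even in matrix games.

The known negative results for PRM⁺ do not rule out convergence of the averages. They are an $\Omega(\sqrt T)$ bound on alternating regret against an adversary [12], and instability and numerical examples for *simultaneous* updates [13, 10]. The experiments in [10] show fast convergence under alternation.

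### New results

**Theorem 1.** For every $\lambda>1/2$, in particular for $\lambda=1$, there are $\delta>0$ and a nonempty open set of payoff matrices of a fixed size with the following property. Run alternating $\lambda$-PRM⁺ from the standard initialization. Let $X$ and $Y$ be the convex hulls of all the strategies that the two players ever play. Then
$$\mathrm{Gap}(x,y)\ge\delta\qquad\text{for all }x\in X,\ y\in Y.$$

So the last iterate, the best iterate and every averaging scheme all fail, even if the weights are chosen in hindsight. The learner is scale invariant, so there are counterexamples with integer payoffs. The games are large and $\delta$ is small. We do not optimize either.

**Theorem 2.** Let $0\le\lambda\le1/2$. Take any two-player zero-sum extensive-form game with perfect recall, payoff range $\Delta$, information sets $\mathcal I$, and at most $d$ actions per information set. Run alternating CFR, applying (1) at each information set to the counterfactual utilities of the current profile. Let $x_t,y_t$ be the sequence-form strategies after $t$ updates. Then
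$$\mathrm{Gap}\Big(\frac1T\sum_{t=1}^{T}x_t,\ \frac1T\sum_{t=0}^{T-1}y_t\Big)\le 3|\mathcal I|\,\Delta\sqrt{d/T}.$$

Theorem 1 is the main result. Theorem 2 shows that its threshold is exact. The case $\lambda=0$ of Theorem 2 is due to [5], and [6] has a better rate for matrix games at $\lambda=1/2$.

### The idea

We start from the viewpoint of Li and Huang [9]. The inverse size of the regret vector is a step size that the trajectory itself moves. Once the set of clipped coordinates is frozen, the update is a smooth optimistic recursion, whose alternating modes are the roots of a cubic.

For their modified learner the step size settles. For PRM⁺ we make it cycle. Blocks of short-lived actions, with tiny regrets but large total mass, set the step size of each update. The cycle has two phases.

- In a short burst, each player makes one update that lowers its own payoff. The burst increases both regret norms.
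- A long phase then follows a decaying mode of the cubic. When $\lambda>1/2$, this brings the norms back down.

We design the cycle first and then fit a game to it, in the spirit of the cyclic counterexamples of [14]. Finally, we make the cycle attracting.

## 2. Plans

Number the updates, or *moves*, so that the row player makes the odd ones. Each player will have three *core* actions. In the next definition, $q_k$ is the mover's core regret after move $k$, the number $w_k$ is its step size, and $L_k$ is its payoff just after the move.

**Definition.** A *plan* consists of an even $n\ge20$ and $n$-periodic sequences $q_k\in\mathbb R^3$ and $L_k\in\mathbb R$, with $L_4=0$. Put
$$r_k=q_k-q_{k-2},\qquad p_k=q_k+\lambda r_k,\qquad M(l,k)=\langle r_l,p_k\rangle .$$
We require four conditions, with indices read modulo $n$.

- **(A)** $M(k,k)\ne0$ and $w_k:=(L_{k-1}+L_k)/M(k,k)>0$ for all $k$.
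- **(B)** For all $j,k$ of opposite parity,
$$S(j,k):=w_kM(j+1,k)+w_jM(k+1,j)-L_j-L_k>0 .$$
- **(C)** $w_kM(5,k)>L_k$ for all odd $k\ne5$.
- **(D)** All entries of all $q_k$ and $p_k$ are positive. Also $\langle r_5,q_3\rangle>0$, $\langle r_6,q_4\rangle>0$, and $w_k\langle q_i,p_k\rangle>L_k$ for $i\in\{3,4\}$ and all $k$.

For consecutive indices, (A) gives
$$S(k+1,k)=w_kM(k+2,k). \tag{2}$$

## 3. A plan exists for every $\lambda>1/2$

### 3.1 Reduction to the plane

It suffices to satisfy (A)–(C) with $q_k\in\mathbb R^2$ and with $M$ replaced by
$$M(l,k)=\langle r_l,p_k\rangle+\rho_l, \tag{3}$$
where the periodic numbers $\rho_l$ satisfy
$$\sum_{l\text{ odd}}\rho_l=\sum_{l\text{ even}}\rho_l=0,\qquad \rho_5+\langle r_5,q_3\rangle>0,\qquad \rho_6+\langle r_6,q_4\rangle>0. \tag{4}$$
The sums run over one period.

To see this, choose a periodic $\phi$ with $\phi_k-\phi_{k-2}=\rho_k$. Identify $\mathbb R^2$ isometrically with $\mathbf 1^\perp\subset\mathbb R^3$, and set
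$$\hat q_k=q_k+(H+\phi_k/H)\,\mathbf 1/\sqrt3 .$$
As $H\to\infty$, the product $\langle\hat r_l,\hat p_k\rangle$ tends to (3), and $\langle\hat r_l,\hat q_k\rangle$ tends to $\rho_l+\langle r_l,q_k\rangle$. All entries of $\hat q_k$ and $\hat p_k$ tend to $+\infty$. The conditions are finitely many strict inequalities, so $(\hat q,L)$ is a plan for large $H$.

We now choose a large $C$, then a much larger $R$, and then a small $h>0$. The constants in $O(1)$ and $O(C)$ depend only on $\lambda$. Those in $O(h^i)$ may also depend on $C$ and $R$.

### 3.2 The decaying mode

By the implicit function theorem, the equation $e^s-e^{-s}=ih(\Lambda-\lambda e^{-2s})$ has a root
$$s=\tfrac{i}{2}h-\tfrac{\lambda}{2}h^2+O(h^3).$$
For $\lambda=1$, the number $e^{2s}$ is a root of the alternating cubic of [9].

Take the even integer nearest to $\log(1-1/R)/\operatorname{Re}s$. Increase it in steps of two, at most $O(h^{-1})$ times, until it is an $n$ for which $n\operatorname{Im}s$ is within $O(h)$ of $2\pi\mathbb Z$. Then
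$$n=O(h^{-2}),\qquad e^{ns}=1-1/R+O(h).$$

For $3\le k\le n+2$, let $a_k$ be the real part of $Re^{ks}$ if $k$ is even, and its imaginary part if $k$ is odd. Extend $a$ with period $n$. Put $d_k=a_k-a_{k-2}$ and $\xi_k=a_k+\lambda d_k$. The equation for $s$ gives
$$d_{k+1}=(-1)^kh\,\xi_k\qquad(5\le k\le n+1). \tag{5}$$
We have $d_4=1+O(h)$, and every other $d_k$ is $O(h)$. Also $|a_k|\le R$ for all $k$. Up to $O(h)$,
$$a_0=a_2=R-1,\qquad a_4=a_6=R,\qquad a_1=a_3=a_5=a_7=0.$$

Put $\theta_k=d_k\xi_k$. For $7\le k\le n$ we have $\theta_k=O(h)$, and (5) gives $\theta_k=-d_{k+1}\xi_{k-1}$. In this range $d_{k+1}-d_{k-1}=O(h^2)$, so
$$\begin{aligned}-\theta_k&=\tfrac12(a_{k+1}^2-a_{k-1}^2)+(\lambda-\tfrac12)d_{k+1}^2+O(h^3),\\ \theta_{k+1}&=\tfrac12(a_{k+1}^2-a_{k-1}^2)+(\lambda+\tfrac12)d_{k+1}^2 .\end{aligned}$$
Eliminating $d_{k+1}^2$ yields
$$(\lambda+\tfrac12)\theta_k+(\lambda-\tfrac12)\theta_{k+1}=\tfrac12(a_{k-1}^2-a_{k+1}^2)+O(h^3).$$

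Let $\Theta_e$ and $\Theta_o$ be the sums of $\theta_k$ over even and odd $k\in[7,n]$. Summing the last identity over each parity gives, up to $O(h)$,
$$(\lambda+\tfrac12)\Theta_e+(\lambda-\tfrac12)\Theta_o=0,\qquad (\lambda+\tfrac12)\Theta_o+(\lambda-\tfrac12)\Theta_e=R-\tfrac12 .$$
Hence
$$\Theta_e=-\kappa R+O(1),\qquad \Theta_o=(1-\kappa)R+O(1),\qquad \kappa:=\frac{2\lambda-1}{4\lambda}>0. \tag{6}$$
The positivity of $\kappa$ is the only place where we need $\lambda>1/2$.

### 3.3 The burst

Let $D=2+4/\lambda$. Set $q_k=(a_k,a'_k)$, where $a'_1=a'_2=D$, $a'_3=a'_4=D+1$, and $a'_k=0$ on the rest of the period. The first row of the table records $r_k$ up to $O(h)$. The other two rows are definitions.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $r_k$ | $(0,D)$ | $(0,D)$ | $(0,1)$ | $(1,1)$ | $(0,-D-1)$ | $(0,-D-1)$ | $(0,0)$ |
| $\rho_k$ | $C$ | $4C$ | $1-\Lambda D$ | $2-\Lambda D-R$ | below | below | $2C$ |
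| $L_k$ | $3C+1$ | $-3C$ | $-3R$ | $0$ | $1$ | $1$ | $2C-1+\theta_7$ |

For $8\le k\le n$, set
$$L_k=\theta_k+\sigma,\qquad \rho_k=L_{k-1}+\sigma .$$
Choose $\sigma\in(0,h^3)$ so that $L_{k-1}+L_k\ne0$ for these $k$. This excludes finitely many values.

Finally, define $\rho_5$ and $\rho_6$ so that the two sums in (4) vanish. By (6),
$$\rho_5=-\Theta_e+O(C)=\kappa R+O(C),\qquad \rho_6=R-\Theta_o+O(C)=\kappa R+O(C).$$
The two inner products in (4) are $O(1)$, so all of (4) holds.

### 3.4 Verification

Uniformly in $k$, the table gives
$$\begin{gathered}M(1,k)=C+O(1),\quad M(2,k)=4C+O(1),\quad M(3,k)=O(1),\quad M(4,k)=a_k-R+O(1),\\ M(5,k),\,M(6,k)=\kappa R+O(C),\qquad M(7,k),\,M(8,k)=2C+O(1),\\ M(l,k)=O(h)\quad(9\le l\le n).\end{gathered} \tag{7}$$
Up to $O(h)$, we have
$$p_1=(0,\Lambda D),\quad p_2=(R-1,\Lambda D),\quad p_3=(0,D+\Lambda),\quad p_4=(R+\lambda,D+\Lambda),$$
and therefore
$$M(3,1)=M(4,2)=1,\qquad M(3,3)=-\lambda-2,\qquad M(4,4)=-1. \tag{8}$$

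**Condition (A).** For $7\le k\le n$ we have $M(k,k)=\theta_k+\rho_k=L_{k-1}+L_k\neq0$, so $w_k=1$. For $k=1,2,5,6$, both $M(k,k)$ and $L_{k-1}+L_k$ are positive. For $k=3,4$, both are negative. So (A) holds. All $w_k$ stay bounded as $h\to0$. Moreover $w_1\ge2$ and $w_5,w_6\le1$.

**Condition (B).** Take indices in $\{0,\dots,n-1\}$, and note that $w_0=1$ and $L_0=O(h)$. Since $S$ is symmetric, there are three cases.

*Case 1: $j,k\ge7$.* By (5), $\langle r_{j+1},p_k\rangle+\langle r_{k+1},p_j\rangle=0$. So $S(j,k)=2\sigma>0$.

*Case 2: $j\le6$ and $k\ge8$.* Here $S(j,k)=M(j+1,k)-L_j+O(h)$. For $j=0,\dots,6$, this is at least
$$C,\quad C,\quad 3C,\quad R,\quad \kappa R,\quad \kappa R,\quad 2C$$
respectively, up to errors of the sizes shown in (7). Each value is positive.

*Case 3: $j,k\le7$.* The seven consecutive pairs follow from (2), (7) and (8). For the other nine, we drop positive terms as needed.

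| Pair | Lower bound on $S$ | This is at least |
|---|---|---|
| $(0,3)$ | $M(4,0)-L_0-L_3$ | $3R-O(1)$ |
| $(0,5)$ | $M(6,0)-L_0-L_5$ | $\kappa R-O(C)$ |
| $(0,7)$ | $M(1,7)+M(8,0)-L_0-L_7$ | $C-O(1)$ |
| $(1,4)$ | $w_1M(5,1)-L_1-L_4$ | $\kappa R-O(C)$ |
| $(1,6)$ | $w_1M(7,1)-L_1-L_6$ | $C-O(1)$ |
| $(2,5)$ | $w_5M(3,5)-L_2-L_5$ | $3C-O(1)$ |
| $(2,7)$ | $M(3,7)-L_2-L_7$ | $C-O(1)$ |
| $(3,6)$ | $w_6M(4,6)-L_3-L_6$ | $3R-O(1)$ |
| $(4,7)$ | $M(5,7)-L_4-L_7$ | $\kappa R-O(C)$ |

**Condition (C).** For $k=3$, the left side is positive and $L_3<0$. For the other odd $k\ne5$, we have $w_k\ge1$, $M(5,k)=\kappa R+O(C)$ and $L_k=O(C)$.

So a plan exists. ∎

## 4. From a plan to a game

Fix a plan. Multiplying all $L_k$ by a positive constant preserves (A)–(D) and scales all $w_k$ by that constant. We may therefore assume $w_k\|p_k\|_1<1$ for all $k$.

**Opening moves.** Add a row move $3'$ and a column move $4'$. Define successors by $k^+=k+1$ on the cycle, $(3')^+=4'$ and $(4')^+=5$. For $i=3,4$ and a small $\omega>0$, set
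$$q_{i'}=r_{i'}=q_i,\qquad p_{i'}=\Lambda q_i,\qquad w_{i'}=\omega,\qquad L_{3'}=\omega\Lambda\|q_4\|_2^2,\qquad L_{4'}=0.$$
Then $L_j+L_k=w_k\langle r_k,p_k\rangle$ whenever $k=j^+$.

Extend $S$ to the new moves by writing $j^+,k^+$ in place of $j+1,k+1$. It stays positive for small $\omega$:

- For the pairs $(4',3')$ and $(5,4')$, use (2) and (D).
- For even $k$ on the cycle, $S(3',k)\to w_k\langle q_4,p_k\rangle-L_k>0$ as $\omega\to0$, by (D).
- For odd $k\neq5$ on the cycle, $S(4',k)\to w_kM(5,k)-L_k>0$, by (C).

**Actions.** Each player has three core actions, one *witness* action, and a block $B_k$ of $m$ actions for each of its moves $k$. We choose $m$ large after fixing $\omega$. Put
$$\mu_k=1-w_k\|p_k\|_1,\qquad e_k=\frac{\mu_k}{\Lambda m w_k}.$$
For $k\ne3'$, adjust $w_k$ by $O(1/m)$, and $\mu_k,e_k$ with it, so that
$$w_k\langle r_k,p_k\rangle+\mu_ke_k=L_j+L_k\qquad\text{whenever }k=j^+. \tag{9}$$
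The implicit function theorem allows this because $\langle r_k,p_k\rangle\ne0$. The two predecessors of move 5 impose the same equation, since $L_4=L_{4'}$. For large $m$ all the strict inequalities above survive.

A player is *in state $k$* if its regret vector and strategy are as follows.

- The regret vector $\bar q_k$ equals $q_k$ on the core, $e_k$ on each action of $B_k$, and zero elsewhere.
- The strategy $z_k$ equals $w_kp_k$ on the core, $\mu_k/m$ on each action of $B_k$, and zero elsewhere.

**Regret vectors.** For each move $j$, we prescribe the instantaneous regret $g_j$ that the *opponent* receives against $z_j$. It equals $r_{j^+}$ on the core and $e_{j^+}$ on $B_{j^+}$. The vector $g_{3'}$ is zero elsewhere. For $j\ne3'$, the vector $g_j$ equals $-1/m$ on the witness and $-\beta_{jk}$ on each remaining block $B_k$ of the opponent, where
$$\mu_k\beta_{jk}=\begin{cases}w_k\langle r_{j^+},p_k\rangle& j=k^+,\\ S(j,k)& j\ne k^+,\ k=3',\\ S(j,k)/2&\text{otherwise.}\end{cases}$$
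All $\beta_{jk}$ exceed some $\beta>0$ that is independent of large $m$. In the first case this follows from (2), applied before the adjustment. Take $m$ so large that $e_k+2/m<\beta$ for all $k$.

By construction $\langle g_{k^+},z_k\rangle=0$. For any two moves of different players,
$$\langle g_j,z_k\rangle+\langle g_k,z_j\rangle=L_j+L_k. \tag{10}$$
If one move is the successor of the other, this is (9). Otherwise it is the definition of $S$.

**The matrix.** Let $u_j=g_j-L_j\mathbf 1$ and $\nu_k=\mathbf 1_{B_k}/\mu_k$. For two moves of the same player, $\langle\nu_k,z_l\rangle$ is $1$ if $k=l$ and $0$ otherwise. With $k$ ranging over row moves and $j$ over column moves, define
$$A_0=\sum_ju_j\nu_j^\top-\sum_k\nu_ku_k^\top-\sum_{j,k}\langle u_j,z_k\rangle\,\nu_k\nu_j^\top .$$
By (10), $A_0z_j=u_j$ and $-A_0^\top z_k=u_k$. Actions in the same block have identical payoffs.

We will use two properties of this game.

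- **(P1)** The utility vector against $z_j$ is $g_j-L_j\mathbf 1$, and $\langle g_{j^+},z_j\rangle=0$.
- **(P2)** The vector $g_j$ equals $r_{j^+}$ on the core and $e_{j^+}$ on $B_{j^+}$. We have $g_{3'}=\bar q_{4'}$. For $j\ne3'$, the vector $g_j$ equals $-1/m$ on the witness and is below $-\beta$ on all other actions.

**Lemma 3.** In any game with (P1) and (P2), a player in state $k$ that updates against $z_{k^+}$ goes to state $l=(k^+)^+$.

*Proof.* By (P1), its instantaneous regret is $g_{k^+}$. By (P2), the core regret becomes $q_k+r_l=q_l$ and the block $B_l$ receives $e_l$. Everything else, including $B_k$, is clipped to zero. The vector $p'$ in (1) equals $p_l$ on the core and $\Lambda e_l$ on $B_l$. Its mass is $\|p_l\|_1+\mu_l/w_l=1/w_l$, so the new strategy is $z_l$. ∎

## 5. The standard start, and the failure of all averages

Let $A_1$ be any matrix with (P1) and (P2), such as $A_0$, and let it have $n_2$ columns. Put
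$$v=\bar q_{3'},\qquad c=L_{3'}-\langle v,z_{3'}\rangle,\qquad f=v+c\mathbf 1 .$$
As $m\to\infty$, we have $c\to\omega\Lambda(\|q_4\|_2^2-\|q_3\|_2^2)$. So by (D), taking $\omega$ small and then $m$ large ensures
$$\langle f,z_k\rangle-L_k=w_k\langle q_3,p_k\rangle+c-L_k>2/m\qquad\text{for all odd $k$ on the cycle.} \tag{11}$$

Form the final matrix $A$ by adding dummy actions, with $N$ and $K$ large.

- Add $N$ dummy columns, each equal to $f+(n_2f-A_1\mathbf 1)/N$ on the old rows.
- Add one dummy row. It equals $-K$ on the old columns. On the dummy columns it equals the constant that makes its average $c-\|v\|_1$.

**The run.** Against the uniform column strategy, the old rows have utility vector $f$ and the dummy row has utility $c-\|v\|_1$. The average over all rows is $c$. So the row player's first instantaneous regret is $(v,-\|v\|_1)$, and it enters state $3'$.

The column player's payoff is now $-\langle f,z_{3'}\rangle=-L_{3'}$. Its first instantaneous regret is therefore $g_{3'}=\bar q_{4'}$ on the old columns. Its strategy is uniform, so the entries of this regret sum to zero. Hence the identical dummy entries are negative, and the column player enters state $4'$.

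Against $z_k$, for odd $k$ on the cycle, a dummy column has regret $L_k-\langle f,z_k\rangle+O(1/N)$. By (11) this is below $-1/m$. For large $K$, the dummy row has regret below $-1/m$ against every column move $z_j$. So the dummies are never played again, and Lemma 3 gives the run
$$\text{uniform strategies},\ z_{3'},\ z_{4'},\ z_5,\ z_6,\ z_7,\dots$$
It is periodic from $z_5$ on.

**Lemma 4.** For this run, $X\times Y$ contains no Nash equilibrium of $A$.

*Proof.* Suppose $(x,y)\in X\times Y$ is an equilibrium. Write $x$ and $y$ as convex combinations of played strategies, with weight $\alpha_k$ on $z_k$.

The dummy row is strictly worse than the row witness against every played column strategy. So $x$ puts no weight on the uniform strategy. Against each remaining row strategy, the dummy columns are strictly worse than the column witness. So $y$ puts no weight on the uniform strategy either.

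If $\alpha_k>0$, then any action $a\in B_k$ is at least as good as the witness. Thus
$$\sum_j\alpha_j\big(g_j(a)-g_j(\text{witness})\big)\ge0,$$
where $j$ runs over the opponent's moves.

For $k=3'$, every bracket is negative, so $\alpha_{3'}=0$. For $k=4'$, every remaining bracket is negative, so $\alpha_{4'}=0$.

Now let $k$ lie on the cycle. The bracket equals $e_k+1/m$ for $j=k-1$. For every other $j$ on the cycle it is below $-\beta+1/m<-(e_k+1/m)$. So $\alpha_k>0$ forces $\alpha_{k-1}>1/2$. Applying this three times gives both $\alpha_{k-1}>1/2$ and $\alpha_{k-3}>1/2$. These weights belong to the same player, which is impossible. ∎

The set $X\times Y$ is compact, so the gap has a positive minimum on it. With $A_1=A_0$, this already disproves convergence. It remains to obtain an open set of games.

## 6. Making the cycle attracting

The differences between actions within a block have not been used. We use them to build a linear feedback controller into the payoff matrix. It is a classical deadbeat controller, meaning that it cancels every first-order deviation in finitely many steps. In this section, unprimed indices lie on the cycle.

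### 6.1 The perturbation

Let $U=\begin{pmatrix}0&A_0\\-A_0^\top&0\end{pmatrix}$, so that $Uz$ is the utility vector against $z$. Define two subspaces of the action space of mover $k$.

- $V_k$ consists of the vectors supported on the core and $B_k$ that are constant on $B_k$. It has dimension 4.
- $W_k$ consists of the vectors supported on $B_k$ whose entries sum to zero. It has dimension $m-1$.

The map $U$ vanishes on each $W_k$, and its range is orthogonal to each $W_k$. Replace $U$ by
$$\tilde U=U+\sum_k(T_k-T_k^\top),\qquad T_k=F_k+K_k ,$$
where $F_k$ and $K_k$ map the opponent's action space into $W_k$. We require that:

- $K_k$ vanishes on $W_{k-1}^\perp$;
- $F_k$ vanishes on every $W_j$, on $z_{k-1}$, and on the opening strategy $z_{3'}$ or $z_{4'}$.

The matrix $\tilde U$ corresponds to a zero-sum game $A_1$. We have $(\tilde U-U)z_j=\sum_kF_kz_j$. This vector is zero for the opening moves. For a cycle move $j$, it is orthogonal to all the strategies $z_l$, and it changes only entries of $g_j$ that are below $-\beta$. So if the $F_k$ are small, $A_1$ satisfies (P1) and (P2), however large the $K_k$ are.

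### 6.2 Linearization

All clipping on the cycle is strict. Near the cycle, move $k$ therefore keeps exactly the core and $B_k$. This is a periodic version of the frozen face of [9].

The future after move $k$ is then a smooth function of the two core regret vectors, the strategy $z_k$, and the payoff $L_k$. Indeed, the next instantaneous regret is $\tilde Uz_k+L_k\mathbf 1$, and $L_{k+1}=\langle z_{k+1},\tilde Uz_k\rangle$.

Denote first-order deviations by $\dot q_k$ for the core regret, $\ell_k$ for the payoff, and $o_k+s_k$ for the strategy. Here $o_k\in V_k$ has sum zero and $s_k\in W_k$. Differentiating (1) gives
$$s_k=\Lambda w_k(F_ko_{k-1}+K_ks_{k-1}),\qquad b_k:=-F_{k-1}^\top s_{k-1}, \tag{12}$$
and
$$\begin{aligned}\gamma_k&=(Uo_{k-1}+\ell_{k-1}\mathbf 1+b_k)\big|_{\text{core}\,\cup B_k},\\ \dot q_k&=\dot q_{k-2}+\gamma_k|_{\text{core}},\\ o_k&=w_k(I-z_k\mathbf 1^\top)(\dot q_{k-2}+\Lambda\gamma_k),\\ \ell_k&=\langle g_{k-1},o_k\rangle+\langle z_k,Uo_{k-1}+b_k\rangle .\end{aligned} \tag{13}$$
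The vector $\gamma_k$ is the $V_k$-component of the deviation in instantaneous regret. The other terms of $\tilde U-U$ act only on clipped coordinates.

View (13) as a linear system with state $Z_k=(\dot q_{k-1},\dot q_k,o_k,\ell_k)$, input $b_k$ and output $o_k$.

We take the inputs from a four-dimensional space $Y_k$, defined as follows. Extend each vector of $V_k$ by constants on $B_{k-2}$ and on the mover's opening block. Choose the constants to make it orthogonal to $z_{k-2}$ and to the mover's opening strategy. By choosing $b_k\in Y_k$, we can give $\gamma_k$ any value in $V_k$.

**Lemma 5.** Let $m$ be large and $b_2=\dots=b_6=0$. There are inputs $b_7,\dots,b_{10}$, depending linearly on $(o_1,\dots,o_4)$, that give $Z_{10}=0$ for every $Z_1$.

*Proof.* We first show that these outputs determine the state. Suppose $o_1=\dots=o_4=0$. Then (13) gives $\ell_2=\ell_3=\ell_4=0$ and $\gamma_3=\gamma_4=0$. For $k=3,4$, the equation $o_k=0$ says that $\dot q_{k-2}$ is a multiple of $z_k$. But $\dot q_{k-2}$ vanishes on $B_k$ and $z_k$ does not, so $\dot q_{k-2}=0$. Thus $Z_4=0$, and so $Z_6=0$. By linearity, $Z_6$ is always a linear function of $(o_1,\dots,o_4)$.

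Now choose the inputs so that
$$\gamma_7=-\dot q_5,\qquad\gamma_8=-\dot q_6,\qquad\gamma_9=t\mathbf 1_{B_9},\qquad\gamma_{10}=0 .$$
Then $\dot q_7=\dots=\dot q_{10}=0$ and $o_{10}=0$. By (13),
$$\ell_{k-1}+\ell_k=\langle g_{k-1},o_k\rangle+\langle z_k,\gamma_k\rangle .$$
Using (9), this gives
$$\ell_8+\ell_9=t\big(2\mu_9-\Lambda mw_9(L_8+L_9)\big),\qquad \ell_9+\ell_{10}=0 .$$
By (A), $L_8+L_9\ne0$, so the coefficient of $t$ is nonzero for large $m$. Choose $t$ so that $\ell_9=0$. All these choices are linear in $Z_6$. ∎

### 6.3 Realizing the controller

Each output has three degrees of freedom. Store the last seven outputs in a shift register $\chi_k=(o_{k-1},\dots,o_{k-7})\in\mathbb R^{21}$. Apply Lemma 5 in every period, with zero input at all other moves. This controller has the form
$$\chi_k=J_ko_{k-1}+\Sigma\chi_{k-1},\qquad b_{k+1}=G_k\chi_{k-1},$$
where $\Sigma$ is the shift and $J_k,G_k$ are periodic linear maps. It sends every initial deviation, including the contents of the register, to zero in finite time.

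Extend $J_k$ to the opponent's whole action space so that it vanishes on $z_{k-1}$, on the opening strategy and on all $W_j$. This is possible because their span meets the sum-zero part of $V_{k-1}$ only in zero. Let $P_k$ be the orthogonal projection onto $Y_{k+1}$.

For $m\ge26$, identify $\mathbb R^{21}\oplus Y_{k+1}$ isometrically with a subspace of $W_k$. For $\varepsilon>0$, define
$$F_k=\varepsilon\Big(\frac{J_k}{\Lambda w_k},\,-P_k\Big),\qquad K_k(\varepsilon\chi,\ \varepsilon^{-1}y)=\frac{(\varepsilon\Sigma\chi,\ \varepsilon^{-1}G_k\chi)}{\Lambda w_k},$$
with $K_k$ zero on the orthogonal complement. These maps meet the requirements of §6.1, and $F_k=O(\varepsilon)$. The unused part of $W_k$ contributes only zero eigenvalues.

Write $s_k=(\varepsilon\chi_k,\varepsilon^{-1}y_k)$. Then (12) becomes
$$\begin{aligned}\chi_k&=J_ko_{k-1}+\Sigma\chi_{k-1},\\ y_k&=G_k\chi_{k-1}-\varepsilon^2\Lambda w_kP_ko_{k-1},\\ b_{k+1}&=y_k-\varepsilon^2J_k^\top\chi_k/(\Lambda w_k).\end{aligned}$$
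At $\varepsilon=0$, these equations describe the controller above, so the linearized map over one period is nilpotent. By continuity, its spectral radius is below one for small $\varepsilon>0$.

### 6.4 Proof of Theorem 1

Fix such an $\varepsilon$, small enough that (P1) and (P2) hold. Apply §5 to $A_1$ to obtain $A$. The dummies are strictly clipped along the cycle, so they do not affect the linearization. By Lemma 4, the gap on $X\times Y$ is at least some $2\delta>0$.

Near the cycle, the map over one period is a contraction in a suitable norm. It depends smoothly on the payoff matrix. Hence any sufficiently small ball around its fixed point is mapped into itself for all matrices close enough to $A$.

The update (1) is continuous wherever $p'\ne0$, so the run up to the end of the first period depends continuously on the matrix. Strict clipping gives the prescribed supports from moves 5 and 6 on.

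It follows that for every $\eta>0$ there is a neighborhood of $A$ on which every iterate stays within $\eta$ of the corresponding iterate for $A$. The same then holds for convex combinations. The gap is uniformly continuous in the strategies and the matrix on bounded sets. So it is at least $\delta$ on a small enough neighborhood. ∎

## 7. Convergence for $\lambda\le1/2$

The counterexample rests on updates that lower the mover's own payoff. For $\lambda\le1/2$, the total loss from such updates is small. The potential below follows the idea of the corrected squared norm that [6] uses at $\lambda=1/2$.

**Lemma 6.** Let $0\le\lambda\le1/2$. Suppose the instantaneous regrets of one learner satisfy $\|g_t\|_2\le G$. Let $q_t,z_t$ be its state after update $t$. Then
$$\sum_{t\le T}[-\langle g_t,z_t\rangle]_+\le\|q_T\|_2\le G\sqrt{2T}.$$

*Proof.* Let $p$ be the vector that defines the current strategy, with $p=0$ initially. Each update has $\langle g,p\rangle=0$ and $\|p-q\|_2\le\lambda G$. Hence
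$$\|q'\|_2^2\le\|q\|_2^2+2\langle g,q-p\rangle+\|g\|_2^2\le\|q\|_2^2+2G^2 .$$
This proves the second inequality.

Suppose $p'=0$. Then $g\le0$, so $g_a=0$ wherever $p_a>0$. But $p_a>0$ implies $q_a>0$, which would give $p'_a>0$. So $p=0$, $z'=z$ and $\langle g,z'\rangle=0$. Such updates contribute nothing to the sum.

If $\lambda=0$, then $\langle g,p'\rangle=\langle g,q'-q\rangle\ge0$, and we are done. For $\lambda>0$, put
$$\Phi(q,p)=\|q\|_2^2-\|p-q\|_2^2/\lambda .$$
We claim that in each coordinate
$$\Phi(q',p')-\Phi(q,p)-2gp\ \ge\ \tfrac4\lambda\,[-g(p'-p)]_+ . \tag{14}$$

Write $r=(p-q)/\lambda$, and first suppose $g\ge-q$. Then $q'=q+g$ and $|p'-q'|\le\lambda|g|$. So the left side is at least
$$(1-2\lambda)g^2+\lambda(g-r)^2\ \ge\ \lambda(g-r)^2 .$$
If $p'>0$, then $g(p'-p)=g^2+\lambda g(g-r)\ge-\lambda^2(g-r)^2/4$, which gives (14). If $p'=0$, then $g\le0$ and the right side is zero.

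Now suppose $g<-q$. The right side is again zero. The left side is at least its value at $g=-q$, which is nonnegative. This proves (14).

Summing (14) over the coordinates gives $\Phi'-\Phi\ge\frac4\lambda[-\langle g,p'\rangle]_+$. So $\Phi$ is nondecreasing, starting from zero. By convexity, $\|q\|_2^2\le\|p\|_2^2/(1-\lambda)+\|q-p\|_2^2/\lambda$, and hence $\Phi\le2\|p\|_1^2$. Whenever $\langle g,z'\rangle<0$, we therefore have
$$-\langle g,z'\rangle\le\frac\lambda4\cdot\frac{\Phi'-\Phi}{\sqrt{\Phi'/2}}\le\sqrt{\Phi'}-\sqrt\Phi .$$
Sum over $t$ and use $\Phi\le\|q\|_2^2$. ∎

**Proof of Theorem 2.** Let $V(x,y)$ be the row player's payoff. Lemma 6 applies at each information set $I$ with $G=\Delta\sqrt d$.

We use the standard counterfactual decomposition [15, 4]. For every row strategy $x$,
$$V(x,y_{t-1})-V(x_{t-1},y_{t-1})=\sum_I\pi^x(I)\,\langle g_{I,t},x(I)\rangle . \tag{15}$$
The sum runs over the row player's information sets. Here $x(I)$ is the local distribution, and $\pi^x(I)\in[0,1]$ is the player's own probability of playing to $I$. The identity follows by switching from $x_{t-1}$ to $x$ one information set at a time, from the root down. The column player has the analogous identity.

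We have $\sum_tg_{I,t}\le q_{I,T}$ coordinatewise. So (15) and Lemma 6 bound the sum of the players' regrets:
$$\mathrm{Reg}_1+\mathrm{Reg}_2\le|\mathcal I|\,G\sqrt{2T}.$$
Taking $x=x_t$ in (15) and using Lemma 6 again gives
$$E:=\sum_{t\le T}\big(V(x_t,y_{t-1})-V(x_{t-1},y_{t-1})\big)\ge-|\mathcal I|\,G\sqrt{2T}.$$

The row player's regret is measured at the profiles $(x_{t-1},y_{t-1})$, and the column player's at $(x_t,y_{t-1})$. Adding the two definitions, as in [5], gives
$$T\cdot\mathrm{Gap}=\mathrm{Reg}_1+\mathrm{Reg}_2-E\le2\sqrt2\,|\mathcal I|\,\Delta\sqrt{dT}.\qquad∎$$

## References

1. O. Tammelin. Solving large imperfect information games using CFR⁺. arXiv:1407.5042.
2. G. Farina, C. Kroer, T. Sandholm. Faster game solving via predictive Blackwell approachability. arXiv:2007.14358.
3. L. Meng, T. Yang, Y. Zhang, Z. Ge, Y. Gao. Faster game solving via asymmetry of step sizes. arXiv:2503.12770.
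4. G. Farina, C. Kroer, T. Sandholm. Online convex optimization for sequential decision processes and extensive-form games. arXiv:1809.03075.
5. N. Burch, M. Moravčík, M. Schmid. Revisiting CFR⁺ and alternating updates. JAIR 64 (2019), 429–443.
6. A. D. Nguyen, I. Anagnostides, B. H. Zhang, T. Sandholm. On the convergence of alternating regret matching algorithms. arXiv:2611.02521.
7. B. H. Zhang, I. Anagnostides, T. Sandholm. Scale-invariant regret matching and online learning with optimal convergence. arXiv:2510.04407.
8. M. Sullins, I. A. Kash. IR-PRM+ with previous-utility prediction: constant regret and best-iterate convergence. arXiv:2610.19016.
9. B. Li, L. Huang. Linear last-iterate convergence of single-call scale-invariant regret matching. arXiv:2611.36410.
10. Y. Cai, G. Farina, J. Grand-Clément, C. Kroer, C.-W. Lee, H. Luo, W. Zheng. Last-iterate convergence properties of regret-matching algorithms in games. arXiv:2311.00676.
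11. D. Chakrabarti, J. Grand-Clément, C. Kroer. Extensive-form game solving via Blackwell approachability on treeplexes. arXiv:2403.04680.
12. S. Hait, P. Li, H. Luo, M. Zhang. Alternating regret for online convex optimization. COLT 2025.
13. G. Farina, J. Grand-Clément, C. Kroer, C.-W. Lee, H. Luo. Regret matching⁺: (in)stability and fast convergence in games. arXiv:2305.14709.
14. B. Goujaud, A. Dieuleveut, A. Taylor. Counter-examples in first-order optimization: a constructive approach. IEEE Control Systems Letters, 2023.
15. M. Zinkevich, M. Johanson, M. Bowling, C. Piccione. Regret minimization in games with incomplete information. NIPS 2007.
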